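# Threshold velocity of a kink in a curved Josephson junction of arbitrary width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast a sine-Gordon kink must move to pass a bend in a planar strip with Neumann edges. The results are proved for the full two-dimensional equation, with no ansatz. When the width $w$ is small compared with the radius $R$, we obtain the threshold in closed form, with a relative error that is uniform in the ratio of $w$ to the Josephson length. For a long arc it is $w_{\rm eff}/(\sqrt{12}R)$, where $w_{\rm eff}\simeq w$ in narrow junctions and $w_{\rm eff}\to\pi$ in wide ones. The collective coordinate value $w/(\sqrt{12}R)$ is therefore too large, by a factor that grows without bound with the width. For large smooth bends with $w$ comparable to $R$, the threshold is $\pi/\sqrt{12\,r_{\rm in}r_{\rm out}}$, where $r_{\rm in}$ and $r_{\rm out}$ are the radii of the edges.

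---

Long Josephson junctions can be patterned into rings and other planar shapes. The fluxons they carry have been proposed for ratchets [1] and observed to behave as quantum particles [2]. Such circuits contain bends, so it matters how fast a fluxon must be to get round one.

Gorria, Gaididei, Soerensen, Christiansen and Caputo [3] approached this question by inserting into the Lagrangian a rigid kink, independent of the transverse coordinate. They found that an arc of radius $R$ and length $L$ is a barrier with threshold velocity

$$v_c\approx\frac{w}{\sqrt{12}\,R}\sqrt{\tanh (L/2)},\tag{1}$$

and compared this with simulations at $w=R=2$. Lengths are in units of the Josephson length.

Later studies of curved junctions mostly use a one-dimensional equation with a variable coefficient, treated numerically and by collective coordinates [4,5]. Flexible kink fronts in straight geometries were considered in [6,7]. Rigorous effective equations are known for kinks on a line under small perturbations [8,9], and a critical velocity has been established for a finite-dimensional kink–defect model [10]. We know of no proof of (1), and of no threshold formula for a bend that allows for the deformation of the kink.

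Here we supply both. We show that every bend is a barrier, whatever its width. We then find the threshold for all $w\ll R$, and for large smooth bends with $w$ comparable to $R$. The tools are Bogomolny's decomposition of the energy [11], the classical Darboux factorization of the linearized operator, and control of radiation through the energy, as in modulation theory [8,9].

Let $s\in\mathbb R$ be the arc length of the centre line, $\gamma(s)$ its curvature, and $|u|<w/2$ the transverse coordinate. We assume that $\gamma$ vanishes outside $[0,L]$, and put

$$k=\sup|\gamma|>0,\qquad \mu=wk<2,\qquad g=1-u\gamma .$$

The phase obeys

$$\phi_{tt}-\frac1g\Big(\frac{\phi_s}{g}\Big)_s-\frac1g(g\phi_u)_u+\sin\phi=0,\qquad \phi_u\big|_{u=\pm w/2}=0 .\tag{2}$$

Let $K(z)=4\arctan e^z$. We consider fields with $\phi-K(s)\in H^1$ and $\phi_t\in L^2$. Since the sine is Lipschitz, such solutions exist for all time and conserve the energy $E$.

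A bar denotes the average over $u$, and $\langle a,b\rangle=\int\overline{ab}\,ds$ has norm $\|\cdot\|$. The $L^2$ norm on a single line $u=\text{const}$ is $|\cdot|_2$. Define

$$W=2\sin\frac\phi2,\qquad Q=\cos\frac\phi2,\qquad B=\frac{\phi_s}{g}-W,\qquad N=\phi_u .$$

Because $\int W\phi_s\,ds=8$ on each line,

$$E=w(8+\mathcal E),\qquad \mathcal E=\tfrac12\langle g,\ \phi_t^2+B^2+N^2\rangle .\tag{3}$$

We define the position of the kink by

$$X=\tfrac12\langle g,\ \operatorname{sgn}s+Q\rangle,\qquad\text{so that}\qquad 8\dot X=-\langle gW,\phi_t\rangle .\tag{4}$$

For $\phi=K(s-S)$ this gives $X=S$. If $\phi=K(z)+\eta$, then

$$|W-K'(z)|\le|\eta|,\qquad |Q+\tanh z|\le\min\big(|\eta|,\ K'(z)|\eta|+\eta^2\big).\tag{5}$$

Three exact identities replace the ansatz. First, if $\beta\in H^1$ vanishes on the edges, then $\langle\beta_s,\phi_u\rangle=\langle\beta_u,\phi_s\rangle$. Inserting $\phi_s=g(B+W)$ and integrating by parts gives

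$$\langle\beta_s+gQ\beta,N\rangle-\langle g\beta_u,B\rangle=\langle\beta,\gamma W\rangle .\tag{6}$$

Second, for any test function $Z(t)\in H^1$, the weak form of (2) reads

$$\frac{d}{dt}\langle g\phi_t,Z\rangle=\langle g\phi_t,Z_t\rangle-\langle Z_s-gQZ,B\rangle-\langle gZ_u,N\rangle .\tag{7}$$

Third, for any $C^1$ function $c(t)$, the momentum $P=-\langle(1-uc)\phi_t,\phi_s\rangle$ satisfies

$$\dot P=\langle(\gamma-c)(W+B),N\rangle+\dot c\,\langle u\phi_t,\phi_s\rangle .\tag{8}$$

To obtain (8), multiply the Cartesian equation by $\mathbf a\cdot\nabla\phi$, where $\mathbf a=(1-uc)\mathbf t$ and $\mathbf t$ is the unit tangent. The field $\mathbf a$ is Lipschitz, divergence free and tangent to the edges, and $g\,\partial_ia_j\,\partial_i\phi\,\partial_j\phi=(\gamma-c)(W+B)N$. The computation is valid for solutions with square integrable second derivatives. These are dense, because the edges have bounded curvature.

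We also need an elementary estimate on a single line.

**Lemma.** *Let $\psi'=2\sin(\psi/2)+b$ on $\mathbb R$ and $\eta=\psi-K$. Suppose that either (i) $\eta(0)=0$, $|b|_2$ is small and $r=0$, or (ii) $r=|\eta|_2\le1$. Then*

$$|\eta(\sigma)|\le Cre^{-3|\sigma|/4}+C\int e^{-3|\sigma-\sigma'|/4}|b(\sigma')|\,d\sigma' .$$

*Proof.* We have $\eta'+a\eta=b$ with $|a-\tanh\sigma|\le|\eta|/4$.

In case (i), integrate outwards from $0$. While $|\eta|\le1$ the propagator is at most $Ce^{-3|\sigma-\sigma'|/4}$. This gives $|\eta|\le C|b|_2<1$, so the bound persists.

In case (ii), start from a point of $[0,1]$ where $|\eta|\le r$. The same propagator bound follows from $\big|\int_{\sigma'}^\sigma|\eta|\big|\le1+|\sigma-\sigma'|$. ∎

The lemma applies to $\phi$ on a line $u=\text{const}$, with $d\sigma=g\,ds$ and $b=B$. Its first consequence needs no small parameter.

**Proposition.** *For every bend and every $S$, the infimum of $\mathcal E$ over fields with $X=S$ is positive. A sufficiently slow kink arriving from far away therefore never reaches $S$.*

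*Proof.* Suppose $\mathcal E\to0$ along a sequence with $X=S$. On some line $|B|_2\to0$, so by (i) the field there approaches a kink in that line's arc length. Every other line differs from this one by at most $w\|N\|\to0$ in $L^2$. By (4) and (5) the centre of the kink stays bounded. A subsequence of $W$ thus converges in $L^2$ to a positive function $W_\infty$. Then (6) gives $\gamma W_\infty=0$, a contradiction. ∎

Identity (6) also suggests the height of the barrier. Put

$$z=s-X,\qquad f=\gamma K'(z),\qquad A=\partial_s+\tanh z,\qquad q=(1-\partial_s^2)^{1/2}.$$

The kernel of $A$ is spanned by $K'$, and $AA^*=q^2$. If we set $g=1$ and evaluate $W$ and $Q$ on $K(z)$, then (6) becomes the linear constraint $-\langle A^*\beta,N\rangle-\langle\beta_u,B\rangle=\langle\beta,f\rangle$. Its solution of least norm is $B_*=-\partial_u\beta_*$, $N_*=-A^*\beta_*$, where

$$(1-\partial_s^2-\partial_u^2)\beta_*=f,\qquad \beta_*=\Big(1-\frac{\cosh qu}{\cosh(qw/2)}\Big)q^{-2}f .\tag{9}$$

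We therefore define the potential per unit width as $V=\frac12(\|B_*\|^2+\|N_*\|^2)=\frac12\langle f,\beta_*\rangle$. With $\hat f(\xi)=\int fe^{-i\xi s}ds$ and $q^2=1+\xi^2$,

$$V(X)=\frac1{4\pi}\int|\hat f|^2F\,d\xi,\qquad F=\frac1{q^2}\Big(1-\frac{\tanh(qw/2)}{qw/2}\Big),\qquad v_*=\tfrac12\sqrt{\max V}.\tag{10}$$

Expansion in transverse modes and Jensen's inequality give

$$F=\sum_{n\ \rm odd}\frac{8}{n^2\pi^2}\,\frac1{q^2+n^2\pi^2/w^2}\le\frac1{q^2+12/w^2}<\frac{w^2}{12}.\tag{11}$$

Replacing $F$ by $w^2/12$ yields $V_0=\frac{w^2}{24}\int f^2ds$, which is the potential of Ref. [3] and leads to (1). Hence $V<V_0$ for every bend.

Deep inside a long arc, $|\hat f|=(2\pi/R)\operatorname{sech}(\pi\xi/2)$. The Green function of (9) is positive, so the corresponding value of $V$ bounds $V$ everywhere. As $L\to\infty$ we obtain

$$v_*=\frac{w_{\rm eff}}{\sqrt{12}\,R},\qquad w_{\rm eff}^2=3\pi\int\operatorname{sech}^2\frac{\pi\xi}{2}\,F\,d\xi .\tag{12}$$

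By (11), $w_{\rm eff}$ increases with $w$. For small $w$ it equals $w(1-w^2/15+\dots)$. For large $w$ we have $F\to q^{-2}$. Since $A(zK')=K'$ and $zK'\perp K'$,

$$A^*q^{-2}K'=zK',\qquad \int K'q^{-2}K'\,dz=\int z^2K'^2dz=\frac{2\pi^2}{3},\tag{13}$$

and therefore $w_{\rm eff}\to\pi$.

We now show that $v_*$ is the threshold for Eq. (2). The kink is launched at a distance $\ell$ from the bend with velocity $v>0$:

$$\phi=K\Big(\frac{s+\ell}{\sqrt{1-v^2}}\Big),\qquad\phi_t=-v\phi_s\qquad(t=0).\tag{14}$$

**Theorem 1.** *Fix $\Lambda$. Suppose that $kL\le\Lambda$, that $\gamma$ has total variation at most $\Lambda k$, and that $|\gamma|\ge k/2$ with constant sign on some interval of length $1/\Lambda$. Let*

$$\ln\frac{1+w}{\mu}\le\ell\le k^{-1}+\mu^{-1/5}.$$

*There is a constant $C$, depending only on $\Lambda$, such that the following holds for every width $w$ with $\mu=wk\le1/C$.*

*(a) If $v\le(1-C\mu)v_*$, then $X(t)$ stays to the left of every global maximum of $V$ for all time.*

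*(b) If $(1+C\mu^{1/5})v_*\le v\le[C(1+w)]^{-1}$, then $X(t)$ increases until it reaches $L+\ell$. Throughout the passage,*

$$|4\dot X^2+V(X)-4v^2|\le C\big(\mu^{1/5}+[(1+w)v]^{2/3}\big)v^2 .\tag{15}$$

The curvature may jump, and the bend may be as long as its radius or longer. The quarter circle of Ref. [3] meets the conditions on $\gamma$ with $\Lambda=2$ for all $R\ge1$.

*Proof.* The sign $\lesssim$ hides constants depending only on $\Lambda$. Put

$$m=\min(w,1),\qquad\delta=\max(v,km),\qquad\epsilon=\delta\max(w,1)\ge\mu .$$

We have $v_*\asymp km$. The upper bound follows from (11). For the lower bound, use $V=\max_\beta(\langle f,\beta\rangle-\frac12\|\beta\|_{H^1}^2)$ with $\beta$ a small multiple of $km^2\cos(\pi u/w)$ times a fixed bump in $s$. In particular $\epsilon$ is small in both (a) and (b).

The data (14) have $X=-\ell$, $\dot X=v$ and $E/w=8(1-v^2)^{-1/2}+O(\mu^2e^{-2\ell})$. Hence

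$$\mathcal E=4v^2+O(\epsilon^2\delta^2),\qquad \|\phi_t\|+\|B\|+\|N\|\lesssim\delta\quad\text{for all }t.\tag{16}$$

Moreover $V\le V_0\lesssim\mu^2(km)^2$ on $(-\infty,-\ell]$.

*Step 1: the field stays near a kink.* Choose a line with $|B|_2\lesssim\delta$. By (i), $|\phi-K(s-S)|_2\lesssim\delta+\mu$ on it, for some $S$. All other lines lie within $w\|N\|\lesssim\epsilon$ of this one. By (4) and (5), $X=S+O(\epsilon)$.

Now apply (ii) on each line, with $\sigma=\int_X^sg\,ds'=z+O(\mu|z|)$. For $\eta=\phi-K(z)$ and $G(z)=e^{-2|z|/3}$ we get

$$\sup_u|\eta|_2\lesssim\epsilon,\qquad|\eta|\lesssim\epsilon G(z)+G*|B| ,\tag{17}$$

where the convolution is in $s$. By (5) and the one-dimensional Sobolev inequality, every $a\in H^1$ then satisfies

$$\|(gQ+\tanh z)a\|\lesssim\epsilon(\|a\|+\|a_s\|).\tag{18}$$

*Step 2: the energy inequality.* The maximum principle gives $|\beta_*|\le2km^2$. Multiplying (9) by $e^{|z|}\beta_*$ and using Poincaré's inequality in $u$ gives

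$$\|\beta_*\|\lesssim km^2,\qquad\|e^{|z|/2}(|\beta_*|+|\nabla\beta_*|)\|\lesssim km .\tag{19}$$

Insert $\beta_*$ in (6). By (17)–(19),

$$\langle B,B_*\rangle+\langle N,N_*\rangle=2V(X)+O(\epsilon\delta^2).$$

Also $\|gW\|^2=8+O(\epsilon)$, so (4) gives $\|\phi_t\|^2\ge8\dot X^2-O(\epsilon\delta^2)$. Completing the squares in (3), we find

$$4\dot X^2+V(X)+J\le\mathcal E+O(\epsilon\delta^2),\qquad J=\tfrac12\|B-B_*\|^2+\tfrac12\|N-N_*\|^2 .\tag{20}$$

If $v\le v_*$, then $\epsilon\delta^2\lesssim\mu v_*^2$. Since $X$ is continuous, (16) and (20) prove (a).

For (b) we must show that little energy is lost to vibration and radiation. We do so by computing the force on the kink, in two cases.

*Step 3: the force when $k\le\mu^{1/5}$.* In (8) take $c=\frac18\int\gamma K'(z)^2ds$, so that $\tilde f=(\gamma-c)K'$ is orthogonal to $K'$. Let

$$\omega(X)=k^{-1}\int e^{-|z|/2}\,|d\gamma(s)| .$$

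Then $\omega\lesssim1$, $\int\omega\,dX\lesssim1$, and

$$|\gamma-c|\lesssim k\min(1,\omega e^{|z|/2}),\qquad|c'(X)|+|\tilde f|_2+|\partial_X\tilde f|_2\lesssim k\omega .\tag{21}$$

Since $|\dot X|\lesssim\delta$, the last term of (8) is $O(\epsilon k\delta\omega)$. In the first term, (17) gives

$$|W+B-K'|\lesssim\epsilon G+|B|+G*|B| .$$

Split $B=B_*+(B-B_*)$ and $N=N_*+(N-N_*)$. By (19) and (21), each contribution containing $\epsilon G$, $B_*$ or $N_*$ is $O(\epsilon k\delta\omega)$. The remaining one is $O(kJ)$. Therefore

$$\dot P=\langle\tilde f,N\rangle+O(\epsilon k\delta\omega+kJ).\tag{22}$$

To evaluate $\langle\tilde f,N\rangle$, let $\alpha=q^{-2}A\tilde f$. The function $\tilde f-A^*\alpha$ lies in $\ker A$ and is orthogonal to it, so $A^*\alpha=\tilde f$ and $|q\alpha|_2=|\tilde f|_2$. Define

$$\beta=\Big(1-\frac{\cosh qu}{\cosh(qw/2)}\Big)\alpha,\qquad Z=A^*\frac{\sinh qu}{q\cosh(qw/2)}\,\alpha .$$

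Then $\beta$ vanishes on the edges, $AZ=-\beta_u$, and $Z_u=\tilde f-A^*\beta$. Bounding the Fourier multipliers gives, uniformly in $w$,

$$\|\beta\|+\|Z\|\lesssim mk\omega,\qquad\|\nabla\beta\|+\|\nabla Z\|+\|\partial_XZ\|\lesssim k\omega .$$

We have $A\tilde f=\gamma'K'=(\partial_X+\partial_s)f$ as distributions, and $\langle f_s,\beta_*\rangle=0$. Hence

$$\langle\beta,f\rangle=\langle\gamma'K',\beta_*\rangle=V'(X),\qquad|V'|\lesssim\delta^2\omega ,$$

where the bound uses $|\beta_*|\le2km^2$. With (18), the identities (6) and (7) become

$$\langle A^*\beta,N\rangle+\langle\beta_u,B\rangle=-V'+O(\epsilon k\delta\omega),$$

$$\frac d{dt}\langle g\phi_t,Z\rangle=\langle\beta_u,B\rangle+\langle A^*\beta-\tilde f,N\rangle+O(\epsilon k\delta\omega).$$

Combine these with (22), noting that $\epsilon k=\delta\max(\mu,k)\le\mu^{1/5}\delta$. The corrected momentum $\Pi=P+\langle g\phi_t,Z\rangle$ satisfies

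$$\Pi=8\dot X+O(\epsilon\delta),\qquad\dot\Pi=-V'(X)+O(\mu^{1/5}\delta^2\omega+kJ).\tag{23}$$

The first relation uses $P-8\dot X=c\langle u\phi_t,\phi_s\rangle-\langle g\phi_t,B\rangle$.

*Step 4: the force when $k>\mu^{1/5}$.* The hypotheses give $k\le\Lambda^2$. In this case $w<\mu^{4/5}$, $\mu\lesssim w$, and $\epsilon=\delta\ge\mu\ge w^{5/4}$. Write $\psi=\bar\phi$ and $\chi=\phi-\psi$. By (16), (17) and Poincaré's inequality,

$$\|\psi-K(z)\|_{H^1}+\|\chi_s\|\lesssim\delta,\qquad\|\chi\|\lesssim w\delta .$$

Let $T$ be the Fourier projection on $|\xi|\le w^{-1/2}$. It changes $K'$, $K''$ and $\sin K$ by less than any power of $w$. Put

$$\Pi=-\langle g\phi_t,T\psi_s\rangle=8\dot X+O(\delta^2).$$

Since $T\partial_s$ is antisymmetric, Eq. (2) gives

$$\dot\Pi=\langle u\gamma\phi_t,T\psi_{st}\rangle+\langle g\sin\phi,T\psi_s\rangle+\langle(g^{-1}-1)\phi_s,T\psi_{ss}\rangle .$$

The first term is $O(\mu w^{-1/2}\delta^2)=O(w^{1/2}\delta^2)$.

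In the second term expand in $\chi$, using $\bar g=1$, $\bar\chi=0$ and $\int\psi_s\sin\psi\,ds=0$. The result is

$$-\langle(1-T)\sin\psi,(1-T)\psi_s\rangle+O(w\delta^2).$$

The two factors have norms $O(w^{1/2}\delta)$ and $O(\delta)$.

In the third term, $\overline{(g^{-1}-1)\phi_s}$ has norm $O(\mu\delta)$, and $T\psi_{ss}=K''+O(w^{-1/2}\delta)$ in $L^2$. The term therefore equals

$$\frac{w^2}{12}\int\gamma^2K'K''ds+\int\gamma K''\,(\overline{u\chi})_s\,ds+O(w^{1/2}\delta^2).$$

Here $\sup|\overline{u\chi}|\lesssim w(\|\chi\|\|\chi_s\|)^{1/2}\lesssim w^{3/2}\delta$, and $\gamma K''$ has variation $O(k)$. So the second integral is also $O(w^{1/2}\delta^2)$, and

$$\dot\Pi=-V_0'(X)+O(\mu^{2/5}\delta^2).\tag{24}$$

Integration by parts gives $|V_0'|\lesssim\delta^2\omega$. Finally $|\hat f|\lesssim k/q$ and $w^2/12-F\lesssim w^2\min(1,q^2w^2)$, so $V_0-V\lesssim w\delta^2$.

*Step 5: the passage.* Let $\lambda=\mu^{1/5}+\epsilon^{2/3}$ and $h=\Pi^2/16+V(X)$, with $V_0$ in place of $V$ in the case of Step 4. Initially $|h-\mathcal E|\lesssim\lambda\delta^2$.

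As long as $\dot X\ge\lambda^{1/2}\delta$, we have $\Pi/(8\dot X)=1+O(\epsilon^{2/3})$. In the case of Step 3, Eqs. (20) and (23) then give

$$|dh/dX|\lesssim\lambda\delta^2\omega+k\big(|h-\mathcal E|+\lambda\delta^2\big)$$

on the interval $[-\ell,L+\ell]$, whose length is $O(1/k)$. In the case of Step 4, Eq. (24) gives $|dh/dX|\lesssim\lambda\delta^2\omega+\mu^{2/5}\delta^2$, and the length is $O(\mu^{-1/5})$.

By Gronwall's inequality, $|h-\mathcal E|\lesssim\lambda\delta^2$ in both cases. This is (15), because $\delta\asymp v$.

For $C$ large, the assumption on $v$ makes $v^2-v_*^2$ exceed any fixed multiple of $\lambda\delta^2$. Indeed $\lambda\lesssim\mu^{1/5}$ if $v\le2v_*$, and $\lambda$ is small otherwise. The estimate just proved then gives $\dot X^2\ge2\lambda\delta^2$. Thus the lower bound on $\dot X$ persists until $X=L+\ell$. ∎

The next result removes the condition $w\ll R$, for a smooth strip that is large compared with the Josephson length.

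**Theorem 2.** *Fix $\mu\in(0,2)$, $\Lambda>1$, and a $C^2$ function $\Gamma$ supported in $[0,\Lambda]$ with $\max|\Gamma|=1$. Let $\gamma(s)=k\Gamma(ks)$, $w=\mu/k$, $L=\Lambda/k$ and $\ell=1/k$. Put*

$$v_1=\frac{\pi}{\sqrt{12\,r_{\rm in}r_{\rm out}}},\qquad r_{\rm in}=\frac1k-\frac w2,\qquad r_{\rm out}=\frac1k+\frac w2 .\tag{25}$$

*There is a constant $C$ such that the following holds for $k\le1/C$. If $v\le(1-Ck^{1/2})v_1$, the kink never reaches a point of maximal curvature. If $(1+Ck^{1/2})v_1\le v\le\Lambda v_1$, it reaches $L+\ell$.*

*Proof.* Constants now depend on $\mu$, $\Lambda$ and $\Gamma$. We have $g\asymp1$, $|\nabla g|\lesssim k$, and $\mathcal E=4v^2+O(k^4)\lesssim k^2$.

*Step 1: the front.* Each line has its own centre $S(u,t)=\frac12\int(\operatorname{sgn}s+Q)\,ds$, with

$$8S_t=-\int W\phi_t\,ds,\qquad8S_u=-\int WN\,ds .$$

Let $\rho(u)^2$ be the integral of $|B|_2^2+|N|_2^2$ over the lines $u'$ with $|u'-u|\le1$. Then $\rho^2\lesssim w\mathcal E\lesssim k$. One of these lines has $|B|_2\le\rho$, and it differs from the line $u$ by at most $\rho$ in $L^2$.

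By (i) and (5), $\phi(\cdot,u)$ is within $O(\rho+k)$ of $K\big(g(S,u)(s-S)\big)$ in $L^2$. Consequently $|W|_2\lesssim1$, $\int|S_u|\,du\lesssim1$, and $S=X+O(1)$.

It is convenient to use the centre $Y=X+O(1)$ defined by

$$\overline{g_0^2\,y}=0,\qquad y=S-Y,\qquad g_0=1-uc,\qquad c=\gamma(Y).$$

On the range of $S$, the left side has $Y$-derivative $-\overline{g_0^2}+O(k)$. So $Y$ is unique and is $C^1$ in time.

From now on $z=g_0(s-S)$ and $\eta=\phi-K(z)$. On every line, including the edges,

$$|\eta|_2\lesssim\rho+k\lesssim k^{1/2}.\tag{26}$$

Since $|g-g_0|\lesssim\min(1,k+k|z|)$, case (ii) of the lemma gives $\|(g-g_0)W\|\lesssim k$. Hence $\|\phi_s-g_0W\|\lesssim k$. Differentiating the definition of $Y$, we obtain $\dot Y=O(k)$ and

$$P=8\,\overline{g_0^2S_t}+O(k^2)=M\dot Y+O(k^2),\qquad M(Y)=8\,\overline{g_0^2}.\tag{27}$$

*Step 2: the energy inequality.* Let $\kappa=c/g_0$ and redefine $N_*=-\kappa zK'(z)$. Put

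$$V_1(Y)=\frac{\pi^2}{3}\overline{\kappa^2}=\frac{\pi^2}{3w}[\kappa]=\frac{\pi^2c^2}{3(1-w^2c^2/4)} .$$

Brackets denote the value at $u=w/2$ minus that at $u=-w/2$. The maximum of $V_1$ is $4v_1^2$.

In (6) take $\beta=\theta(u)\,\kappa\,b_0(z)$, where $b_0=(1-\partial_z^2)^{-1}K'$ and $\theta=\min(1,w/2-|u|)$. The cutoff acts on a fraction $O(k)$ of the lines. By (13), (26) and $\overline{S_u^2}\lesssim k^2$,

$$\|\beta_s+gQ\beta-gN_*\|+\|\beta_u\|\lesssim k^{3/2},\qquad\langle\beta,\gamma W\rangle=2V_1+O(k^{5/2}).$$

Thus $\langle gN,N_*\rangle=2V_1+O(k^{5/2})$, while $\langle g,N_*^2\rangle=2V_1+O(k^3)$.

Also $\langle g_0^2,\phi_s^2/g\rangle=M+O(k)$, so the Cauchy–Schwarz inequality gives $\langle g,\phi_t^2\rangle\ge P^2/M-O(k^3)$. We conclude that

$$\frac{P^2}{2M}+V_1(Y)+J\le\mathcal E+O(k^{5/2}),\qquad J=\tfrac12\langle g,B^2+(N-N_*)^2\rangle .\tag{28}$$

Since $V_1(X)=V_1(Y)+O(k^3)$, this proves the first assertion.

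*Step 3: the force.* The function $y$ vanishes at some $u$, and $\int K'N_*\,ds=0$. Together with (26), this gives

$$\sup y^2\le w^2\,\overline{S_u^2}\lesssim k^{-2}J+k,\qquad|\eta|_2^2\lesssim k^{-1}J+k^2 .\tag{29}$$

Because $WN=-4Q_u$, the main term in (8) is carried by the edges:

$$\langle(\gamma-c)W,N\rangle=-\frac4w\Big[\int(\gamma-c)\big(Q+\operatorname{sgn}(s-Y)\big)ds\Big].$$

By (5), replacing $Q$ with $-\tanh z$ changes the integral by $O(k^2|\eta|_2+k|\eta|_2^2)$. Next use $\gamma-c=\gamma'(Y)(s-Y)+O(k^3(s-Y)^2)$ and

$$\int(s-Y)\big(\operatorname{sgn}(s-Y)-\tanh z\big)ds=y^2+\frac{\pi^2}{12g_0^2}.$$

Since $V_1'=\frac{\pi^2}{3w}\gamma'[g_0^{-2}]$, Eq. (29) shows that the main term is $-V_1'(Y)+O(kJ+k^{7/2})$.

Splitting off $N_*$ gives $\langle(\gamma-c)B,N\rangle=O(kJ+k^4)$.

For the last term in (8), put $a=\overline{ug_0y}$. Then $a=O(1/k)$, $\dot a=O(1)$ and $\dot c=O(k^3)$, and

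$$\dot c\,\langle u\phi_t,\phi_s\rangle=-8\dot c\,\overline{ug_0S_t}+O(k^4)=\tfrac12M'\dot Y^2-8\dot c\,\dot a+O(k^4).$$

These estimates show that $\dot P=O(k^3)$. The quantity $p=\gamma'(Y)P/M$ therefore obeys $p=\dot c+O(k^4)$ and $\dot p=O(k^5)$. For $\Pi=P+8pa$ we obtain

$$\Pi=M\dot Y+O(k^2),\qquad\dot\Pi=-V_1'+\tfrac12M'\dot Y^2+O(kJ+k^{7/2}).$$

*Step 4: the passage.* Let $h=\Pi^2/(2M)+V_1$, which initially equals $\mathcal E+O(k^4)$. As long as $\dot Y\ge k^{3/2}$, the last display and (28) give

$$|dh/dY|\lesssim k|h-\mathcal E|+k^{7/2}.$$

Over a distance $O(1/k)$, Gronwall's inequality yields

$$\tfrac12M\dot Y^2+V_1(Y)=4v^2+O(k^{5/2}).$$

For $C$ large this forces $\dot Y^2\ge k^{5/2}$. The lower bound on $\dot Y$ thus persists until $Y=L+2\ell$, by which time $X$ has passed $L+\ell$. ∎

The two theorems match, since (25) at small $\mu$ and (12) at large $w$ both give $\pi/(\sqrt{12}R)$. The saturation has a geometric explanation. The rigid ansatz makes every level line of $\phi$ radial, which compresses the kink at the inner edge and stretches it at the outer one. A wide kink instead keeps its natural thickness. It pays only because a level line at distance $z$ from its centre cuts a chord that is longer by $\frac12z^2(r_{\rm in}^{-1}-r_{\rm out}^{-1})$. Integrating this against $K'^2$ gives $wV_1$.

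For any arc, (11) implies $v_*<w/(R\sqrt{12+w^2})$, which equals $0.25$ at $w=R=2$. For these parameters Ref. [3] quotes $0.29$ from the rigid kink, but reports crossing above about $0.2$. The correction has the right sign, although that geometry lies outside the range of both theorems.

In summary, every bend is a barrier for the two-dimensional equation. Its threshold is given by (10) when $w\ll R$, and by (25) for large smooth bends with $w$ comparable to $R$. Formula (1) is proved in the narrow limit, and for long wide arcs with $w\ll R$ it is too high by the factor $w/\pi$. We have not determined the outcome inside the small velocity windows left by the theorems, or at velocities above the stated ranges. When $w$ is comparable to $R$ and the curvature changes within a Josephson length, we have proved only that the barrier exists.

The results also bear on the proposal of Ref. [3] to store a fluxon between two bends. Inequality (20) uses only that $\mathcal E\lesssim\delta^2$ and that $\epsilon$ is small, so it holds for any separation of the bends and for any such field, radiation included. If $X$ starts between two maxima of $V$, and $\mathcal E$ lies below both by more than a fixed multiple of $\mu(km)^2$, the fluxon stays between them for all time. The depth of such a trap is $wV$. It grows as $w^3$ in narrow junctions, but only linearly in the range $1\ll w\ll R$.
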